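\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fr}{\mathrm{f}}
\newcommand{\wi}{\mathrm{w}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Corner free energies on the triangular lattice]{Infinite products and corner free energies for the Potts model on the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vernier and Jacobsen conjectured that the large-$Q$ expansions of the surface and corner free energies of the Potts model on the triangular lattice, taken along its transition curve, are given by infinite products with periodic patterns of exponents. Their evidence came from long series for corners of angle $\pi/3$ and $2\pi/3$. In this paper we prove the conjecture by evaluating the series to all orders. More generally, we find explicit products for every lattice polygon, convex or not, with free or wired boundary conditions. The proof uses vertex operators as exact boundary conditions for finite wedges, and reduces the corner term to the Askey--Wilson integral.
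\end{abstract}

\maketitle

\section{Introduction and statement of results}

The free energy of a planar lattice model on a large polygon has three main terms, which come from the bulk, the sides, and the corners. For solvable models the first two are usually accessible through the largest eigenvalue of a transfer matrix. The third depends on eigenvectors, and much less is known about it. It is nonetheless the term of greatest physical interest, since Cardy and Peschel \cite{CP} predicted that its divergence at a critical point is universal.

For the $Q$-state Potts model on the transition curve of the triangular lattice, the bulk free energy was found by Baxter, Temperley, and Ashley \cite{BTA}. Following Jacobsen's work on colorings \cite{J}, Vernier and Jacobsen \cite{VJ} computed long series for the surface and corner terms of this and several other models, and observed that they factor as simple infinite products. Baxter subsequently derived their formulas for the Ising model on the square lattice \cite{B1}. He also obtained the surface term of the Potts model on the square lattice by the Bethe ansatz, noting that this method does not give the corner term \cite{B2}. We are not aware of a previous derivation of the corner terms of the Potts model on the transition curve of the triangular lattice.

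In order to state the conjecture, let $P$ be a region bounded by a simple closed path in the triangular lattice. Write $V$ and $E$ for its numbers of vertices and edges, $B$ for its number of boundary edges, and $n_k$ for its number of corners with interior angle $k\pi/3$, where $k\in\{1,2,4,5\}$. Then
\begin{equation}\label{E:Euler}
E=3V-B-3,\qquad \sum_k(3-k)n_k=6.
\end{equation}
The \emph{free} and \emph{wired} partition functions are
\[
Z^{\fr}(P):=\sum_{A}v^{|A|}Q^{c(A)},\qquad Z^{\wi}(P):=\sum_{A}v^{|A|}Q^{c^\circ(A)}.
\]
In the first sum $A$ runs over all sets of edges of $P$, and $c(A)$ is the number of components, including isolated vertices. In the second, $A$ contains no boundary edges, and $c^\circ(A)$ counts the components that avoid the boundary. We parametrize the transition curve $v^3+3v^2=Q$ by
\[
Q=t^3+2+t^{-3},\qquad v=t-1+t^{-1}.
\]
Thus $0<t<1$ corresponds to $Q>4$, and the variable $q$ of \cite{VJ} is $t^{3/2}$.

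For the parallelogram with $M\times N$ vertices and the triangle with $M$ vertices on each side, the free energies are defined, order by order in $t$, by
\[
\log Z^{\fr}\sim MNf_b+(M+N)f_s+f_c,\qquad
\log Z^{\fr}\sim \tfrac{M(M+1)}2f_b+\tfrac{3M}2f_s+f_c^{\triangle},
\]
respectively. The formulas of \cite{VJ} are obtained by extrapolating finitely many computed exponents according to the following rule.

\begin{conjecture*}[\cite{VJ}]
Up to finitely many elementary factors, the exponential of each of these free energies has the form $\prod_{m\geq1}(1-t^m)^{\beta_mm+\gamma_m}$, where $\beta_m$ and $\gamma_m$ are periodic. The period for the surface and corner terms is twice the period for the bulk term.
\end{conjecture*}

We write products using the plethystic exponential
\[
\Exp\bigg(\sum_{m\geq1}a_mt^m\bigg):=\prod_{m\geq1}(1-t^m)^{-a_m},
\]
so that $\log\Exp(f)=\sum_{j\geq1}f(t^j)/j$. For $1\leq k\leq5$, define
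\begin{gather*}
\mathsf e:=\frac{t^2-t^4}{1+t^3},\qquad
\mathsf s:=\frac{t^7(1-t^4)}{(1+t^3)(1+t^6)},\qquad
\mathsf w_k:=\frac{t^{2k+3}}{(1+t^6)(1-t^{2k})},\\
\mathsf f_k:=\frac{t^{k+4}(1+t^2)^2}{(1+t^3)(1-t^{2k})}
+\frac{t^{2k+6}(1-2t-2t^3-2t^5-t^9)}{(1+t^3)(1+t^6)(1-t^{2k})}.
\end{gather*}
Our main result evaluates both partition functions on the dilations $LP$ of an arbitrary polygon.

\begin{theorem}\label{T:Main}
Let $V,E,B$ refer to $LP$, and define $\mathcal E_L^{\fr}$ and $\mathcal E_L^{\wi}$ by
\begin{align*}
Z^{\fr}(LP)&=(1+t^{-3})^V
\Exp\bigg(E\mathsf e+B\mathsf s+\frac{t^3}{1-t^6}+\sum_kn_k(\mathsf f_k-\mathsf f_3)\bigg)e^{\mathcal E_L^{\fr}},\\
Z^{\wi}(LP)&=\frac{(1+t^3)^{V-B-1}}{t^{E-B}}
\Exp\bigg((E-B)\mathsf e+B\mathsf s+\frac{t^3}{1-t^6}+\sum_kn_k(\mathsf w_k-\mathsf w_3)\bigg)e^{\mathcal E_L^{\wi}}.
\end{align*}
There are constants $c,C>0$ depending on $P$, and an absolute constant $t_0>0$, such that for all large $L$ both $\mathcal E_L$ vanish to order at least $cL$ at $t=0$, and
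\[
|\mathcal E_L|\leq CL^2(|t|/t_0)^{cL}\qquad\text{for complex $t$ with }|t|\leq t_0.
\]
\end{theorem}

\begin{corollary}\label{C:VJ}
The conjecture is true, with periods $6$ and $12$. Explicitly,
\begin{gather*}
e^{f_b}=(1+t^{-3})\Exp(3\mathsf e),\qquad e^{f_s}=\Exp(2\mathsf s-2\mathsf e),\\
e^{f_c}=\Exp\Big(\mathsf e-4\mathsf s+\frac{t^3}{1-t^6}+2\mathsf f_1+2\mathsf f_2-4\mathsf f_3\Big),\\
e^{f_c^\triangle}=\prod_{m\geq1}\frac1{(1-t^{6m-3})(1-t^{12m-7})^3(1-t^{12m-5})^3}.
\end{gather*}
\end{corollary}

Indeed, $B=2M+2N-4$ for the parallelogram and $B=3M-3$ for the triangle, while $\mathsf f_1-\mathsf f_3=\mathsf s+(t^5+t^7)/(1-t^{12})$. The poles of $\mathsf e$ are simple and lie at sixth roots of unity. Those of the other rational functions in the corollary have order at most two and lie at twelfth roots of unity. This gives the required form of the exponents.

\begin{remarks}
{\it 1.} Theorem \ref{T:Main} determines the series studied in \cite{VJ} to all orders, and shows that they converge for $|t|<1$. We prove that they describe the actual limit of the partition functions only for $|t|<t_0$, that is, for all sufficiently large $Q$. The same is expected for every $Q>4$, but we do not prove this. The products are written in our own notation, and we have not matched them factor by factor with the expressions printed in \cite{VJ}.

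\smallskip\noindent
{\it 2.} By \eqref{E:Euler}, the term $t^3/(1-t^6)$ may be shared among the corners with weights $(3-k)/6$. Put $t=e^{-\varepsilon}$ and $\gamma=k\pi/3$. Since $\mathsf f_k\sim1/(4k\varepsilon)$ as $\varepsilon\to0^+$, dominated convergence gives
\[
\log\Exp\Big(\mathsf f_k-\mathsf f_3+\frac{3-k}6\cdot\frac{t^3}{1-t^6}\Big)
\sim\frac1{24}\Big(\frac\pi\gamma-\frac\gamma\pi\Big)\frac{\pi^2}{3\varepsilon}\qquad(k\neq3).
\]
The same holds for $\mathsf w_k$. Thus the corner series have exactly the dependence on the angle predicted in \cite{CP}, including at reflex corners.

\smallskip\noindent
{\it 3.} The operators that we use are the bosonized vertex operators of the XXZ chain \cite{DFJMN,JM}, and our boundary vector is of the type constructed by Jimbo, Kedem, Kojima, Konno, and Miwa \cite{JKKKM}. Weston \cite{W} used these objects to compute the bipartite fidelity, which corresponds to a slit. Such calculations rest on identifying Baxter's corner transfer matrices \cite{Bbook} with operators on a Fock space. We do not assume this identification. Instead we attach the operators to the rim of a finite wedge, and prove that the contribution of the rim is local, so that it can be removed by comparing wedges of different angles.
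\end{remarks}

Section \ref{S:ops} contains the $q$-series and operator identities that we need. In Section \ref{S:proof} we evaluate the finite wedges and deduce Theorem \ref{T:Main}.

\section{$q$-series identities and vertex operators}\label{S:ops}

Throughout, $u$ is an indeterminate and
\[
t=u^2,\qquad q=u^3,\qquad p=u^6.
\]
We work over $\Q((u))$, with the valuation $\val u=1$. A series converges when the valuations of its terms tend to infinity, and it may then be rearranged freely. We write $(a_1,\dots,a_r;\rho)_\infty:=\prod_i\prod_{j\geq0}(1-a_i\rho^j)$. The constant term in $w$ is denoted by $\CT$, and each factor $1/(1-y)$ is expanded in powers of the displayed monomial $y$.

\subsection{Two classical evaluations}

The Askey--Wilson integral \cite{AW} states that
\[
\CT\frac{(w^2,w^{-2};\rho)_\infty}{\prod_{i=1}^4(a_iw,a_i/w;\rho)_\infty}
=\frac{2(a_1a_2a_3a_4;\rho)_\infty}{(\rho;\rho)_\infty\prod_{i<j}(a_ia_j;\rho)_\infty}.
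\]
The function $(1-b_1w)(1-b_2w)/(1-w^2)$ and its image under $w\mapsto1/w$ add up to $1-b_1b_2$. Taking $a_3=b_1$ and $a_4=b_2$, we therefore have the power series identity
\begin{equation}\label{E:AW}
\CT\frac{(w^{-2},\rho w^2;\rho)_\infty}{\prod_{i=1}^2(a_iw,a_i/w,\rho b_iw,b_i/w;\rho)_\infty}
=\frac{(a_1a_2b_1b_2;\rho)_\infty}{(\rho,a_1a_2,\rho b_1b_2;\rho)_\infty\prod_{i,j=1}^2(a_ib_j;\rho)_\infty}.
\end{equation}
We also use Mehler's formula for Hermite polynomials in its oscillator form. If $[A,A^\dagger]=1$ and $|0\rangle$ is the normalized vacuum, then
\begin{equation}\label{E:Mehler}
\langle0|e^{\lambda A-A^2/2}\,e^{\mu A^\dagger-\xi^2A^{\dagger2}/2}|0\rangle
=\frac1{\sqrt{1-\xi^2}}\exp\frac{2\lambda\mu-\mu^2-\xi^2\lambda^2}{2(1-\xi^2)}.
\end{equation}

\subsection{Vertex operators}

Let $\Lambda=\bigoplus_n\Lambda_n$ be the polynomial ring over $\Q((u))$ in variables $J_{-m}$ of degree $m\geq1$, and set $J_m:=m(1+p^m)\,\partial/\partial J_{-m}$. Operators are regarded as arrays of blocks $\Lambda_n\to\Lambda_{n'}$. The valuation of a block is the least valuation of its entries in the monomial basis. The operators
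\[
\Gamma(\alpha,\beta):=\exp\Big(\sum_{m\geq1}\frac{\alpha_mJ_{-m}}m\Big)\exp\Big(\sum_{m\geq1}\frac{\beta_mJ_m}m\Big)
\]
satisfy
\[
\Gamma(\alpha,\beta)\Gamma(\alpha',\beta')=\exp\Big(\sum_m\frac{(1+p^m)\beta_m\alpha'_m}m\Big)\Gamma(\alpha+\alpha',\beta+\beta').
\]
Colons indicate a product with this scalar factor omitted. Put $r_m:=q^m/(1+p^m)$ and
\[
X(w):=\Gamma(w^m,-w^{-m}),\qquad Y(z):=\Gamma(-r_mz^m,r_mz^{-m}).
\]
The scalar factors for $X(w_1)X(w_2)$, $Y(z)X(w)$, $X(w)Y(z)$, and $Y(z_1)Y(z_2)$ are, respectively,
\[
\Big(1-\frac{w_2}{w_1}\Big)\Big(1-\frac{pw_2}{w_1}\Big),\qquad
\frac1{1-qw/z},\qquad\frac1{1-qz/w},\qquad g\Big(\frac{z_2}{z_1}\Big),
\]
where $g(z):=(pz;p^2)_\infty/(p^2z;p^2)_\infty$. Note that $g(z)g(pz)=1-pz$.

Now take one copy of $\Lambda$ for each \emph{height} $h\in\Z$, and let $D$ act on $\Lambda_n$ at height $h$ by the scalar $2n+h(h-1)/2$. For $l\in\Z$, write $\zeta=u^{-l}$ and $z=\zeta^2$, and define operators from height $h$ to heights $h\mp1$ by
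\[
\Phi_l^{h-1,h}:=\zeta^{1-h}Y(z),\qquad
\Phi_l^{h+1,h}:=\zeta^{-h}(1-p)\CT\frac{w^h\,\no{Y(z)X(w)}}{(1-qw/z)(1-qz/w)}.
\]
Then $\Phi_l=u^{-lD}\Phi_0u^{lD}$.

Consider a block $\Lambda_n\to\Lambda_{n'}$ of $\Phi_l$, and let $m$ be the lower of its two heights. Define its \emph{defect} by $\delta:=n'-n$ for a step down and $\delta:=n'-n+m$ for a step up. The block changes $D$ by $\Delta D=2\delta-m$, and
\begin{equation}\label{E:val}
\val(\text{block})\geq3|\delta|-l\,\Delta D.
\end{equation}
It is enough to check this for $l=0$. There $X(w)$ changes the degree by its exponent of $w$. Every other change of degree by $\pm j$, and every $w^{\pm j}$ from the denominator, comes with a factor $q^j$, which gives \eqref{E:val}. In particular, $\Phi_{l'}\Phi_l$ converges blockwise when $l-l'\leq2$.

Let $a,b,c,b'$ be the heights at successive corners of a rhombus, with neighboring heights differing by $1$. Suppose that the angle at $a$ and $c$ is $j\pi/3$, where $j\in\{1,2\}$. We assign the weight
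\begin{equation}\label{E:weight}
W_j(a,b,c,b'):=\begin{cases}\omega(u^j)&\text{if }a\neq c,\\ \omega(u^{3-j})&\text{if }b\neq b',\\1&\text{otherwise,}\end{cases}
\qquad\omega(x):=\frac{x-p/x}{1-p}.
\end{equation}
In the last case the rhombus is called \emph{flat}. The following relations are standard \cite{JM}; we include a proof in our normalization.

\begin{lemma}\label{L:bulk}
Let $\kappa:=g(t)g(t^2)/(1-p)$ and $\nu:=g(p)/(1-p)$. For $j\in\{1,2\}$,
\begin{align}
\sum_bW_j(a,b,c,b')\,\Phi_{l+j}^{c,b}\Phi_l^{b,a}&=\kappa\,\Phi_l^{c,b'}\Phi_{l+j}^{b',a},\label{E:exch}\\
\sum_b\Phi_{l+3}^{a,b}\Phi_l^{b,a}&=\nu.\label{E:inv}
\end{align}
\end{lemma}

\begin{proof}
Put $\zeta_1=u^{-l-j}$, $\zeta_2=u^{-l}$, $z_i=\zeta_i^2$, $x=\zeta_2/\zeta_1=u^j$, and
\[
\Pi(w):=\prod_{i=1}^2(1-qw/z_i)(1-qz_i/w).
\]
When $|j|\leq2$, all the expansions below converge for $\val w=\val(\zeta_1\zeta_2)$. For $j\in\{1,2\}$ we have $\kappa=\omega(x)g(x^2)/(xg(x^{-2}))$.

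If $a\neq c$, it thus suffices to show that $\Phi_{l+j}\Phi_l$ equals $\zeta_1g(x^2)$ times an expression symmetric in $\zeta_1,\zeta_2$. This is immediate for two steps down. For two steps up, the expression is the constant term in $w_1,w_2$ of
\[
(w_1-w_2)\,F(w_1,w_2),\qquad F(w_1,w_2):=(w_1-pw_2)(w_2-qz_1)(z_2-qw_1),
\]
times a factor, with denominator $\Pi(w_1)\Pi(w_2)$, that is symmetric in the $w_i$ and in the $\zeta_i$ separately. Only the antisymmetric part of $F$ contributes, and
\[
\frac{F(w_1,w_2)-F(w_2,w_1)}{w_1-w_2}=p(z_1+z_2)(w_1+w_2)-q(1+p)(w_1w_2+z_1z_2)
\]
is symmetric in $z_1,z_2$.

If $a=c$, put $y:=\zeta_1\zeta_2/w$. For every $|j|\leq2$, normal ordering gives
\begin{equation}\label{E:mixed}
\Phi_{l+j}^{a,a\pm1}\Phi_l^{a\pm1,a}=(1-p)g(x^2)\CT\frac{y^{-a}\,U_\pm(x)\,\no{Y(z_1)Y(z_2)X(w)}}{\Pi(w)},
\end{equation}
where $U_+(x):=1-qy/x$ and $U_-(x):=y-q/x$. Now \eqref{E:exch} follows from
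\[
U_\pm(x)+\omega(q/x)U_\mp(x)=x^{-1}\omega(x)\,U_\pm(1/x).
\]

For \eqref{E:inv} we have $z_2=pz_1$. The two summands are the constant terms of $G/(1-y^{-1})$ and $Gy/(1-y)$, where
\[
G:=\frac{(1-p)g(p)\,y^{-a}\,\no{Y(z_1)Y(z_2)X(w)}}{(1-p/y)(1-py)}.
\]
Their sum is $\CT(G\sum_{i\in\Z}y^i)$, which is the value of $G$ at $y=1$. This equals $\nu$, because $\no{Y(z_1)Y(pz_1)X(qz_1)}=1$.
\end{proof}

\subsection{The boundary vector}

Set $d_{2j}:=1-p^j$ and $d_{2j-1}:=0$, and define
\[
|\Omega\rangle:=\exp\sum_{m\geq1}\frac{2d_mJ_{-m}-J_{-m}^2}{2m(1+p^m)}.
\]
Let $\langle\Omega|$ be its transpose for the symmetric bilinear form with $(1,1)=1$ and $J_m^{\mathsf T}=-J_{-m}$. The components of both have nonnegative valuation. Since the second factor of $\Gamma$ translates the variables,
\begin{equation}\label{E:shift}
\Gamma(\alpha,\beta)|\Omega\rangle=\exp\Big(\sum_m\frac{2d_m\beta_m-(1+p^m)\beta_m^2}{2m}\Big)\Gamma(\alpha-\beta,0)|\Omega\rangle.
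\end{equation}
Put $\epsilon(h):=0$ for $h\in\{0,1\}$, and $\epsilon(h):=1$ otherwise.

\begin{lemma}\label{L:wall}
Let $\tau:=\Exp(\mathsf s)$. For $b=\pm1$ and every integer $k$,
\begin{equation}\label{E:refl}
\begin{split}
u^{2\epsilon(b)}\,\Phi_1^{b,0}|\Omega\rangle&=\tau\,\Phi_{-1}^{b,0}|\Omega\rangle,\\
u^{2\epsilon(b)}\,\langle\Omega|u^{kD}\Phi_{k-1}^{0,b}&=\tau\,\langle\Omega|u^{kD}\Phi_{k+1}^{0,b}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $l=\pm1$ and $a\in\{0,1\}$. In \eqref{E:shift}, the scalar factors for $Y(z)$ and $\no{Y(z)X(w)}$ are
\[
\eta(z):=\exp\Big(-\sum_{j\geq1}\frac{p^{3j}z^{-2j}}{j(1+p^j)(1+p^{2j})}\Big)
\qquad\text{and}\qquad\frac{\eta(z)(1-w^{-2})}{1-q/(zw)}.
\]
The remaining vectors are invariant under $z\mapsto1/z$ and under $w\mapsto1/w$. Hence
\[
\Phi_l^{a+1,a}|\Omega\rangle=\zeta^{-a}\eta(z)\CT\big(w^a(1-w^{-2})(1-qzw)\,S(z,w)\big),
\]
where $S$ has the same two symmetries and converges for $\val w=0$. Multiples of $w-w^{-1}$ do not contribute. So the polynomial in front of $S$ may be replaced by $1-w^{-2}$ if $a=0$, and by $qz(1-w^2)$ if $a=1$.

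In all four cases $b=a\pm1$, it follows that $\Phi_l^{b,a}|\Omega\rangle$ is $\zeta^{\epsilon(b)}\eta(z)$ times a vector invariant under $z\mapsto1/z$. As $\eta(t^{-1})/\eta(t)=\tau$, we obtain
\[
u^{2\epsilon(b)}\Phi_1^{b,a}|\Omega\rangle=\tau\,\Phi_{-1}^{b,a}|\Omega\rangle.
\]
The case $a=0$ is the first claim. For the second, note that $X(w)^{\mathsf T}=X(1/w)$ and $Y(z)^{\mathsf T}=Y(1/z)$, so that $(\Phi_l^{b,a})^{\mathsf T}=\Phi_{-l}^{1-a,1-b}$. Transpose the case $a=1$ and use $u^{kD}\Phi_{k+l}=\Phi_lu^{kD}$.
\end{proof}

The corner terms will come from the two overlaps
\[
C_k^{\wi}:=\langle\Omega|u^{kD}|\Omega\rangle,\qquad
C_k^{\fr}:=\sum_{b=\pm1}u^{(5-k)\epsilon(b)}\langle\Omega|u^{kD}\Phi_{k-1}^{0,b}\Phi_1^{b,0}|\Omega\rangle,
\]
in which both boundary vectors are placed at height $0$.

\begin{lemma}\label{L:corner}
For $1\leq k\leq5$, we have $C_k^{\wi}=\Exp(\mathsf w_k)$ and $C_k^{\fr}/C_3^{\fr}=\Exp(\mathsf f_k-\mathsf f_3)$.
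\end{lemma}

\begin{proof}
Put $T:=t^k$ and $\rho:=T^2$. To evaluate $\langle\Omega|u^{kD}\Gamma(\alpha,\beta)|\Omega\rangle$, first use \eqref{E:shift}. Then apply \eqref{E:Mehler} for each $m$, with $c=m(1+p^m)$ and
\[
A=\frac{J_m}{\sqrt c},\qquad\xi=T^m,\qquad\lambda=-\frac{d_m}{\sqrt c},\qquad
\mu=\xi\,\frac{d_m+(1+p^m)(\alpha_m-\beta_m)}{\sqrt c}.
\]
For $\alpha=\beta=0$ this gives
\[
\log C_k^{\wi}=\sum_{j\geq1}\frac{\rho^j}{2j(1-\rho^j)}\Big(1-\frac{(1-p^j)^2}{1+p^{2j}}\Big),
\]
which is the first claim. In general the result is $C_k^{\wi}$ times
\begin{equation}\label{E:Gauss}
\exp\sum_{m\geq1}\frac1m\bigg(\frac{d_m(\beta_m-T^m\alpha_m)}{1-T^m}
-\frac{(1+p^m)(\beta_m^2-2\rho^m\alpha_m\beta_m+\rho^m\alpha_m^2)}{2(1-\rho^m)}\bigg).
\end{equation}

Let $k\leq4$, and use \eqref{E:mixed} with $z_1=t/T$, $z_2=1/t$, and $x=u^{k-2}$. Since $u^{5-k}=q/x$, the numerator in $C_k^{\fr}$ is $U_+(x)+(q/x)U_-(x)=1-p/x^2$. For the operator $\no{Y(z_1)Y(z_2)X(w)}$, the expression \eqref{E:Gauss} equals
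\[
\Exp(K)\,\frac{(w^{-2},\rho w^2,\rho,p\rho;\rho)_\infty}{\prod_{i=1}^2\big(q/(z_iw),\,\rho qw/z_i,\,\rho qz_i/w,\,\rho qz_iw;\rho\big)_\infty},
\]
where
\[
K:=\frac{p(1-p)(t^2+T^2/t^2)}{(1+p^2)(1-T^2)}-\frac{p(t+T/t)^2}{(1+p)(1-T)}.
\]
After division by $\Pi(w)$, the constant term is given by \eqref{E:AW} with $a_i=q/z_i$ and $b_i=qz_i$. This specialization is legitimate, since for $\val w=-k$ all the arguments of the products have positive valuation. We obtain
\[
\frac{C_k^{\fr}}{C_k^{\wi}}=\Exp(K)\,\frac{g(T/t^2)\,(p^2;\rho)_\infty}{(p,\,pT,\,pT,\,pT/t^2,\,pTt^2;\rho)_\infty}=\Exp\big(G(T)\big),
\]
with
\[
G(T):=K-\frac{pT}{t^2(1+p)}+\frac{p-p^2+pT(t+1/t)^2}{1-T^2}.
\]
The formula also holds for $k=5$. In that case \eqref{E:inv} gives $C_5^{\fr}/C_5^{\wi}=\nu=\Exp(p/(1+p))$, and substitution shows that $G(t^5)=p/(1+p)$.

Finally, separating the odd and even parts in $T$, we find that
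\begin{multline*}
G(T)-G(0)+\frac{pT^2}{(1+p^2)(1-T^2)}\\
=\frac{p^2(t+1/t)^2\,T}{(1+p)(1-T^2)}+\frac{\big(p^2-p^5-2p^3(1+t^2+t^{-2})\big)T^2}{(1+p)(1+p^2)(1-T^2)}=\mathsf f_k.
\end{multline*}
Thus $C_k^{\fr}=\Exp(G(0)+\mathsf f_k)$, and $G(0)$ does not depend on $k$.
\end{proof}

\section{Finite wedges and proof of Theorem \ref{T:Main}}\label{S:proof}

We treat the two boundary conditions together by passing to a height model. A \emph{site} is a vertex of the lattice or the center of a triangle. Each edge is the long diagonal of a rhombus, whose other two corners are centers. A height function assigns integers to sites so that each center differs by $1$ from the adjacent vertices, and rhombi are weighted by \eqref{E:weight}. The boundary rules are as follows.
\begin{itemize}
\item[(f)] Every edge of $P$ carries a rhombus, and the centers outside $P$ have height $0$. A boundary vertex with height $h$ and interior angle $k\pi/3$, where $1\leq k\leq5$, contributes the factor $u^{(5-k)\epsilon(h)}$.
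\item[(w)] Every non-boundary edge of $P$ carries a rhombus, and the boundary vertices have height $0$. Each boundary edge contributes $u^{2\epsilon(h)}$, where $h$ is the height of the adjacent center in $P$.
\end{itemize}
We call these boundary factors \emph{caps}, and say that a cap is \emph{active} if it differs from $1$. Let $H(P)$ be the total weight of all height functions, and let $R$ be the number of rhombi. Superscripts $\fr$ and $\wi$ are omitted in statements that apply to both cases. We claim that
\begin{equation}\label{E:BKW}
\begin{split}
Z^{\fr}(P)&=(1+t^{-3})^V\Big(\frac{1-t^3}{1-t^2}\Big)^{E}H^{\fr}(P),\\
Z^{\wi}(P)&=\frac{(1+t^3)^{V-B-1}}{t^{E-B}}\Big(\frac{1-t^3}{1-t^2}\Big)^{E-B}H^{\wi}(P).
\end{split}
\end{equation}

This is the correspondence of Baxter, Kelland, and Wu \cite{BKW}, which we recall in order to fix the constants. Given $A$, draw two arcs in each rhombus, around the centers if its edge is in $A$ and around the vertices otherwise. Close these up along the boundary by one arc around the site of odd height for each cap. If there are $\ell$ loops, Euler's formula gives
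\[
2c(A)=\ell-|A|+V,\qquad 2c^\circ(A)=\ell-|A|+V-B-1
\]
in the two cases. So each loop has weight $\sqrt Q=q+q^{-1}$, and each edge of $A$ has weight $v/\sqrt Q=1/(u+u^{-1})$.

Now regard the loops as level lines, with weight $q^{\mp1}$ when the height changes by $\pm1$ on entering a loop. A loop turns through $2\pi$, so we may instead give the weight $u^{\mp j/2}$ to each arc of angle $j\pi/3$, according as the site it surrounds is higher or lower than the other side. A flat rhombus then has total weight
\[
\sigma:=u^{\mp1}+\frac{u^{\pm2}}{u+u^{-1}}=\frac{1-t^3}{u(1-t^2)}.
\]
The other rhombi have weights $1=\sigma\omega(u)$ and $1/(u+u^{-1})=\sigma\omega(u^2)$. The boundary arcs give the caps, multiplied by $u^{-B-3}$ in case (f) and by $u^{-B}$ in case (w). Together with \eqref{E:Euler}, this proves \eqref{E:BKW}.

We have $\kappa(1-t^3)/(1-t^2)=\Exp(\mathsf e)$. In view of Lemma \ref{L:corner}, the statement on the order of vanishing in Theorem \ref{T:Main} is therefore equivalent to the following.

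\begin{theorem}\label{T:H}
Let $\chi:=1/(p;p^2)_\infty$. There is a constant $c>0$, depending on $P$, such that for large $L$
\[
H(LP)=\kappa^R\,\tau^B\,\chi\prod_k(C_k/C_3)^{n_k}\,\big(1+O(u^{cL})\big).
\]
\end{theorem}

We deduce this from an exact evaluation on finite wedges. For $1\leq k\leq5$, let $\Delta_k(n)$ be the union of $k$ consecutive equilateral triangles of side $n$ around the origin $O$, filling the angles from $0$ to $k\pi/3$. Its boundary consists of two radial \emph{walls} and a \emph{rim} of $kn$ edges. Let $\Delta_6(n)$ be the full hexagon, which has no walls. At all vertices and edges of the walls we impose rule (f) or (w), treating the far end of each wall as a vertex of angle $\pi$. Every rim edge carries a rhombus, and no further condition is placed on the heights along the rim. In the hexagon, vertices have odd heights in case (f) and even heights in case (w).

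The \emph{rim path} runs counterclockwise, alternating between rim vertices and the outer centers of rim edges. Give a step in the direction $\pi/2+l\pi/3$ the label $l$. The sequence of labels is then
\begin{equation}\label{E:word}
(0,1)^n(1,2)^n\cdots(k-1,k)^n.
\end{equation}
In case (f) with $k\leq5$, we prepend a step with label $1$ and append a step with label $k-1$. The two new endpoints have height $0$. If the resulting path has labels $l_1,\dots,l_M$ and heights $h_0,\dots,h_M$, we multiply the weight of the height function by
\begin{equation}\label{E:rim}
\langle\Omega|u^{kD}\,\Phi_{l_M}^{h_M,h_{M-1}}\cdots\Phi_{l_1}^{h_1,h_0}|\Omega\rangle.
\end{equation}
For $k=6$ we use the trace over $\Lambda$ of the same operator instead. Let $H_k(n)$ be the sum over all height functions.

\begin{lemma}\label{L:finite}
Let $R$ be the number of rhombi in $\Delta_k(n)$. Then
\[
H_k(n)=\kappa^R\,\nu^{kn}\,\tau^{2n}\,C_k\quad(1\leq k\leq5),\qquad H_6(n)=\kappa^R\,\nu^{6n}\,\chi.
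\]
\end{lemma}

To remove the contribution of the rim, we need a Peierls estimate. A \emph{state} of a polygon is a height function. A state of a wedge or hexagon $\Delta_k(n)$ is a height function together with a degree $n_i\geq0$ at each site of the rim path; its weight is obtained by taking the corresponding blocks in \eqref{E:rim}. A site is \emph{excited} if its height is not in $\{0,1\}$ or its degree is positive. The state without excited sites has weight $1$. Two sites are \emph{neighbors} if they share a rhombus or a step of the rim path.

\begin{lemma}\label{L:Peierls}
\leavevmode
\begin{enumerate}
\item The weight of a state with an excited site has positive valuation.
\item In a polygon, a state whose excited sites form a connected set of diameter $d$ has valuation at least $cd$, where $c>0$ is an absolute constant.
\item Fix $N$. For all large $n$, a state of $\Delta_k(n)$ of valuation less than $N$ has $O_N(1)$ excited sites.
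\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{L:finite}}

We first show that, for fixed heights, \eqref{E:rim} and the corresponding trace converge whenever
\begin{equation}\label{E:adm}
-1\leq l_i\leq k+1\quad\text{for all }i,\qquad l_i-l_j\leq2\quad\text{for }i<j.
\end{equation}
By \eqref{E:val}, the term with degrees $n_0,\dots,n_M$ has valuation at least a constant plus
\[
2kn_M+\sum_{i=1}^M\big(3|n_i-n_{i-1}|-2l_i(n_i-n_{i-1})\big).
\]
Write this as a sum over $r\geq1$ and over the maximal intervals of indices on which the degree is at least $r$. An interval entered at step $i$ and left at step $j$ contributes $6-2(l_i-l_j)$. It contributes $3+2l_j$ if it begins at $0$, $3-2l_i+2k$ if it ends at $M$, and $2k$ if it does both. All of these are positive. The valuation is therefore at least $\max_in_i$ plus a constant, which proves convergence. Every word below satisfies \eqref{E:adm}, so Lemmas \ref{L:bulk} and \ref{L:wall} may be applied inside \eqref{E:rim}.

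These lemmas have a geometric meaning. Relation \eqref{E:exch} sums over the height at a convex corner of the path and moves the path inward across one rhombus, replacing the labels $(l,l+j)$ by $(l+j,l)$. Relation \eqref{E:inv} removes a step that is immediately retraced. Relation \eqref{E:refl} absorbs a cap and moves an endpoint of the path one unit along a wall. We use them to pass from $\Delta_k(n)$ to $\Delta_k(n-1)$.

\emph{Step 1.} Cross all the rim rhombi. This replaces \eqref{E:word} by $(1,0)^n(2,1)^n\cdots(k,k-1)^n$.

\emph{Step 2.} If there are walls, the first label is now $1$ and the last is $k-1$, in both cases (f) and (w). Use the outermost cap on each wall and \eqref{E:refl} to change them to $-1$ and $k+1$.

\emph{Step 3.} At each corner of the rim that is still on the path, the labels are $(i-1,i+1)$. Cross the rhombus of the radial edge there. For the hexagon, the relation $u^{6D}\Phi_{l+6}=\Phi_lu^{6D}$ allows this at the base point as well. The part of the path in the $i$th triangle, where $0\leq i<k$, now has the labels
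\[
i-1,\ (i,i+1)^{n-1},\ i+2.
\]

\emph{Step 4.} In each triangle, move the label $i-1$ to the right through the next $2(n-1)$ labels. This crosses the remaining rhombi between the rims of $\Delta_k(n)$ and $\Delta_k(n-1)$. Then remove the pair $(i-1,i+2)$ by \eqref{E:inv}.

What remains is the model on $\Delta_k(n-1)$. We have gained a factor $\kappa$ for each rhombus crossed, a factor $\nu^k$, and a factor $\tau^2$ if there are walls. Repeat the procedure, keeping the height at $O$ fixed until the end.

For $k\leq5$, we finish in case (w) with the empty word, whose value is $C_k^{\wi}$. In case (f) we finish with the word $(1,k-1)$ and the cap at $O$, which give $C_k^{\fr}$. For the hexagon we finish with the trace of $p^D$ over all heights of one parity. For either parity, Gauss's identity shows that this is
\[
\frac1{(p^2;p^2)_\infty}\sum_{j\geq0}p^{j(j+1)/2}=\chi.
\]
This proves Lemma \ref{L:finite}.

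\subsection{Proof of Lemma \ref{L:Peierls}}

In a polygon, every non-flat rhombus and every active cap has valuation at least $1$. Divide the excited vertices into clusters of the triangular lattice, and the excited centers into clusters of the dual honeycomb lattice. A cluster of diameter $d$ is left by at least a constant times $d+1$ edges of its lattice. Each such edge is the diagonal of a non-flat rhombus or is accounted for by an active cap, and each rhombus or cap is used boundedly often. Summing over the clusters proves (1) and (2) for polygons.

For $\Delta_k(n)$ we claim that the weight of a state has valuation at least
\begin{equation}\label{E:energy}
\tfrac12\#\{\text{non-flat rhombi}\}+\#\{\text{active caps}\}+\sum_{\text{steps}}|\delta|+\tfrac12\sum_{i=0}^kD_i,
\end{equation}
where $D_0,\dots,D_k\geq0$ are the values of $D$ at the corners of the rim, including its ends.

To see this, apply \eqref{E:val}, and write the labels on the $i$th side as $(i+\frac12)\mp\frac12$. The parts $i+\frac12$, together with $kD_k$, contribute
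\[
kD_k-\sum_{i=0}^{k-1}\big(i+\tfrac12\big)(D_{i+1}-D_i)=\tfrac12D_0+D_1+\dots+D_{k-1}+\tfrac12D_k.
\]
Suppose that the two steps over a rim edge have defects $\delta_1,\delta_2$ and lower heights $m_1,m_2$. Their remaining contribution is at least $2|\delta_1|+2|\delta_2|-\frac12|m_1-m_2|$. Here $|m_1-m_2|\leq1$, with equality only if the rhombus of that edge is not flat. In case (f), each of the two extra steps contributes $3|\delta|\mp\Delta D$ once the rest of $u^{kD}$ is included. Its lower height is $-1$ if the adjacent cap is active and $0$ otherwise. So it contributes at least $|\delta|$, at a cost of at most half the valuation of that cap. This proves \eqref{E:energy}.

If \eqref{E:energy} vanishes, then the heights are constant on vertices and on centers, with values $m$ and $m+1$ in some order. All defects vanish, and the degree is $0$ at the corners of the rim. Since the degree changes by $-nm$ along a side, we get $m=0$, and all degrees are $0$. This proves (1).

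Now suppose that the valuation is less than $N$. Fewer than $2N$ rhombi are non-flat. Deleting fewer than $2N$ edges from the triangular or honeycomb graph of $\Delta_k(n)$ separates only $O_N(1)$ sites from the rest. Hence all but $O_N(1)$ sites have heights $m$ or $m+1$ for a single $m$, and the other heights are $m+O_N(1)$. By \eqref{E:energy}, the degrees at the corners of the rim and the sum of all $|\delta|$ are $O_N(1)$. The change of degree along a side is $-nm+O_N(|m|+1)$, so $m=0$ when $n$ is large. It follows that all degrees are $O_N(1)$.

Apart from $O_N(1)$ steps, the rim path thus consists of $O_N(1)$ runs in which the heights alternate between $0$ and $1$ and the degree has a constant value $d$. It remains to bound the length of a run with $d\geq1$. On such a run $\Delta D=0$, so the blocks have nonnegative valuation. Modulo $u$, a step down is the identity and a step up is $S_0:=\CT X(w)|_{u=0}$.

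Identify $J_{-m}$ with the $m$th power sum symmetric function. Then $S_0$ is Bernstein's operator \cite[I.5, Example 29]{M}, which sends the Schur function $s_\lambda$ to $s_{(0,\lambda)}$, defined by the Jacobi--Trudi determinant. For a partition $\lambda$ of $d$, the determinant $s_{(0^d,\lambda)}$ has two equal rows. Thus $S_0^d=0$ on $\Lambda_d$, and every $2d$ consecutive steps of the run add at least $1$ to the bound \eqref{E:energy}. The run therefore has length $O_N(1)$, which proves (3).

\subsection{Proof of Theorem \ref{T:H}}

In all of our models, the states whose excited set is a union of mutually non-neighboring pieces are obtained by choosing the pieces independently, and the weight is the product of their weights. For the factor \eqref{E:rim} this holds because $\Lambda_0$ is one-dimensional and the blocks between unexcited sites equal $1$. Moreover, $D=0$ at unexcited sites, so the factor of an excited stretch of the rim is unchanged by a common shift of its labels. At the second wall it depends only on the differences $l_i-k$. The weight of a piece therefore depends only on its surroundings, up to translation and rotation.

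For a set $T$ of sites, let $H_T$ be the total weight of the states whose excited sites lie in $T$. By M\"obius inversion,
\[
\log H=\sum_S\varphi(S),\qquad\varphi(S):=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\log H_T.
\]
The factorization shows that $\varphi(S)=0$ unless $S$ is connected. Expanding the logarithms shows that $\varphi(S)$ is a rational combination of products of weights of states whose excited sets have union $S$.

Fix $N$ and work modulo $u^N$. By Lemma \ref{L:Peierls}, only sets $S$ of diameter $O_N(1)$ contribute when $n$ is large. In a polygon, only sets of diameter $O(N)$ contribute. Share each $\varphi(S)$ equally among the rhombi that meet $S$ or a neighbor of $S$. The total received by a rhombus then depends only on a neighborhood of bounded radius.

Far from the boundary, this total has a constant value $A$. The excess over $A$ amounts to a constant $A'$ per unit length of wall and a constant $A''$ per unit length of rim, with the following corrections:
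\begin{itemize}
\item $c_k$ at a corner of angle $k\pi/3$ between two walls, where $c_3=0$;
\item $c'$ at a corner between two sides of the rim;
\item $c''$ in total for the two points where the rim meets the walls.
\end{itemize}
The sides of a polygon obey the same rules as the walls. Hence, for $L$ at least a constant multiple of $N$ and all large $n$,
\begin{align}
\log H(LP)&\equiv AR+A'B+\sum_kn_kc_k,\label{E:locP}\\
\log H_k(n)&\equiv AR+2nA'+knA''+c_k+(k-1)c'+c''\qquad(k\leq5),\notag\\
\log H_6(n)&\equiv AR+6nA''+6c'.\notag
\end{align}

We compare these with Lemma \ref{L:finite}. For the hexagon $R=9n^2+3n$, so equating coefficients of powers of $n$ gives
\[
A\equiv\log\kappa,\qquad A''\equiv\log\nu,\qquad 6c'\equiv\log\chi.
\]
The wedges then give $A'\equiv\log\tau$ and $c_k+(k-1)c'+c''\equiv\log C_k$. Subtracting the case $k=3$, we find that
\[
c_k\equiv\log\frac{C_k}{C_3}+\frac{3-k}6\log\chi.
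\]
Substituting into \eqref{E:locP} and using \eqref{E:Euler} proves Theorem \ref{T:H}.

\subsection{Proof of Theorem \ref{T:Main}}

Only the numerical bound remains. Give a site the spin $+$ if its height is $0$ or $1$ modulo $4$, and the spin $-$ otherwise. Since $LP$ is simply connected, this identifies height functions with spin configurations that are $+$ on the fixed boundary sites and have no rhombus with unequal spins on both diagonals. The non-flat rhombi and active caps are then the Peierls contours of the two families of spins.

Consequently $H(LP)$ is a hard-core polymer partition function, whose polymers are the connected unions of these contours. For small complex $u$, a polymer made of $j$ rhombi and caps has weight at most $(2|u|)^j$ in absolute value. The number of such polymers through a given place grows at most exponentially in $j$. By the theorem of Koteck\'y and Preiss \cite{KP}, there is an absolute constant $u_0>0$ such that $H(LP)$ has no zeros for $|u|\leq u_0$, and its logarithm is holomorphic and $O(L^2)$ there.

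Take $t_0:=u_0^2<1$. The logarithms of the products in Theorem \ref{T:H} are also $O(L^2)$ on this disc. Hence $\mathcal E_L$ is holomorphic and $O(L^2)$ for $|t|\leq t_0$. By Theorem \ref{T:H} it vanishes at $t=0$ to an order at least proportional to $L$, and the Schwarz lemma completes the proof.

\end{document}
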